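\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\DeclareMathOperator{\tr}{tr}
\newcommand{\jv}{\mathbf{j}}
\newcommand{\E}{\mathrm{E}}

\title{Hadamard sequences as fMRI designs: $D$-optimality over the whole range and the limits of $\Phi_p$-optimality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hadamard sequences are standard designs for estimating a hemodynamic response function in functional magnetic resonance imaging (fMRI). They are known to be optimal when their length $N$ is large relative to the number $K$ of parameters. We prove that they are $D$-optimal for every $K\le N-1$, which is the whole range of estimability. For each $p\ge0$ we give an explicit condition for $\Phi_p$-optimality; it holds whenever $N\ge(p+2)K+2$, and its constant is best possible for large $p$. Both results extend to the comparison of two response functions. For the $A$-criterion the restriction on $K$ cannot be removed: optimality fails at $(N,K)=(19,9)$, and at $K=N-2$ for all large $N$.
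\end{abstract}

\section{Introduction}

In an event-related fMRI experiment, brief stimuli are shown at some of $N$ equally spaced times, and the brain's response is recorded by a scanner. A basic goal is to estimate $K$ successive heights of the hemodynamic response function (HRF). The precision attained depends on the binary sequence that schedules the stimuli. Since the work of Bura\v{c}as and Boynton (2002), $m$-sequences have been a common choice. They belong to the family of Hadamard sequences, whose lengths satisfy $N\equiv3\pmod4$.

The $D$-optimality of Hadamard sequences was first studied by Kao (2014). The widest range for it that we know is $N\ge2K-3$. This follows by adding a column of ones to the design matrix and applying the weighing design theorem of Galil and Kiefer (1980), which builds on Ehlich (1964). Cheng and Kao (2015), using a result of Cheng (1992), proved $\Phi_p$-optimality for $N\ge N_0(K,p)$ with an unspecified $N_0(K,p)$. By adapting Sathe and Shenoy (1989), they also obtained an explicit bound $N_0(K,1)\sim2.78K$ that covers $0\le p\le1$. Other run sizes and further constructions were treated by Cheng, Kao and Phoa (2017) and Lin, Phoa and Kao (2017).

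Two questions are left by these results. Is any restriction on $K$ needed? And how large must $N$ be for a general $p$? Our main result, Theorem~\ref{thm:D}, is that no restriction is needed for the $D$-criterion. This is false for weighing designs in general. For example, at $N=7$ and $K=6$ a Hadamard sequence gives a bordered matrix with determinant $\pm512$, while the largest determinant of a $7\times7$ sign matrix is $576$. The proof must therefore use the circulant structure, and it does so twice. The Toeplitz form of the information matrix controls its third moment, and a window of $K$ columns can be traded for the complementary window of $N-K$ columns.

For the second question, Theorem~\ref{thm:p} gives $\Phi_p$-optimality when $K\le\kappa_p(N-2)$, with an explicit constant $\kappa_p$. Theorem~\ref{thm:sharp} shows that an admissible information matrix does better once $K\ge\kappa_pN+4$, and that this matrix comes from an actual design for long $m$-sequences. Finally, we disprove the unrestricted statement for the $A$-criterion. Example~\ref{ex} can be checked by hand, and Theorem~\ref{thm:A} gives counterexamples of all large lengths. That theorem, and no other result here, uses lemmas from a recent preprint on flat polynomials [OpenAI (2026b)].

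Section 2 treats the estimation of one HRF, Section 3 treats contrasts between two HRFs, and Section 4 lists what remains open. Theorem~\ref{thm:A} is proved in the Appendix.

\section{Designs for estimating the HRF}

\subsection{Statistical model and design criteria}

We use the model of Cheng and Kao (2015). For a design $d\in\{0,1\}^N$, the observations are
\[
Y=\gamma\jv+X_dh+\varepsilon,\qquad X_d=[d,Ud,\dots,U^{K-1}d].
\]
Here $U$ is the cyclic shift, $\jv$ is a vector of ones, $\gamma$ is a nuisance parameter, and the errors are uncorrelated with equal variances. We write $J=\jv\jv^T$, with the order determined by the context. The information matrix for $h\in\mathbb R^K$ is $M_b(X_d)=X_d^T(I-J/N)X_d$. Its rank is at most $N-1$. Throughout,
\[
N\equiv3\pmod 4,\qquad 1\le K\le N-1,\qquad L=N-K,\qquad \kappa=\frac KN,\qquad \delta=\frac4{N+1}.
\]

A design is $\Phi_p$-optimal if its information matrix $M$ minimizes $\Phi_p(M)=(\tr M^{-p}/K)^{1/p}$. The limiting cases are $\Phi_0(M)=(\det M)^{-1/K}$ and $\Phi_\infty(M)=1/\lambda_{\min}(M)$, and singular matrices have the value $+\infty$. The cases $p=0$ and $p=1$ are the $D$- and $A$-criteria. For $0\le p<\infty$, put
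\[
f(s)=\int_s^1t^{-p-1}\,dt,\qquad\text{so that}\qquad f''(s)=(p+1)s^{-p-2},\qquad f(s)\ge1-s.
\]
Minimizing $\Phi_p(M)$ is equivalent to minimizing $\tr f(M/(N+1))$.

\subsection{Circulant biased weighing designs}

Let $x=\jv-2d\in\{-1,1\}^N$. Since $M_b(X_x)=4M_b(X_d)$, we may work with $x$. Put $a=\sum_nx_n$ and $c_k=\sum_nx_nx_{n+k}$, with indices modulo $N$. The number of $n$ with $x_n\ne x_{n+k}$ is even, so $b_k=(c_k+1)/4$ is an integer. Let $B_m$ be the $m\times m$ matrix with zero diagonal and off-diagonal entries $b_{|i-l|}$. Then
\begin{equation}\label{eq:C}
\frac{M_b(X_x)}{N+1}=I+\delta B_K-\frac{\rho}{N}J,\qquad \rho=\frac{N+a^2}{N+1}\ge1.
\end{equation}

A \emph{Hadamard sequence} is a design with $c_1=\dots=c_{N-1}=-1$, which forces $a^2=1$. Such sequences exist when $N$ is a prime, a product of twin primes, or of the form $2^r-1$ [Golomb and Gong (2005)]. More generally, we say that a design is of \emph{Hadamard type} if $B_K=0$ and $a^2=1$. Equivalently, $M_b(X_x)$ equals
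\[
M^*=(N+1)(I-J/N).
\]
The eigenvalues of $M^*/(N+1)$ are $1-\kappa$ and $K-1$ ones, so $\tr f(M^*/(N+1))=f(1-\kappa)$.

A nonzero $B_K$ spreads the eigenvalues near $1$, which is a loss, but it may raise the small eigenvalue $1-\kappa$, which is a gain. The next two lemmas bound the loss from below.

\begin{lemma}\label{lem:cubic}
If $B$ is a $K\times K$ symmetric Toeplitz matrix with integer entries and zero diagonal, then
\[
\tr B^3\le\frac{3}{2K}(\tr B^2)^2.
\]
\end{lemma}

\begin{proof}
Let $b_k$ be the entry at distance $k$ from the diagonal. Put $\omega_k=1-k/K$ and $Q=\sum_{k=1}^{K-1}\omega_kb_k^2$. Then
\[
\tr B^2=2KQ,\qquad \tr B^3=6K\sum_{i,k\ge1,\ i+k<K}\omega_{i+k}b_ib_kb_{i+k}.
\]
It suffices to bound the last sum by $Q^2$. For $i+k<K$ we have $\omega_i+\omega_k\ge1$ and $\omega_{i+k}\le\omega_i\omega_k$. If $b_ib_k\ne0$, integrality gives $\omega_ib_i^2+\omega_kb_k^2\ge1$. Hence, whether or not $b_ib_k$ vanishes,
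\[
2b_ib_kb_{i+k}\le b_i^2b_k^2+b_{i+k}^2(\omega_ib_i^2+\omega_kb_k^2).
\]
Multiply by $\omega_{i+k}$ and sum. The first terms contribute at most $Q^2$. The others contribute $2\sum_{i<l}\omega_ib_i^2\,\omega_lb_l^2\le Q^2$.
\end{proof}

\begin{lemma}\label{lem:loss}
Let $B$ be as in Lemma~\ref{lem:cubic}, and put $y=\delta\tr B^2/K$. If $T=I+\delta B$ is positive definite, then
\[
\tr f(T)\ge\frac{2K}{N+1}\int_0^yf''(1+s)\,ds.
\]
\end{lemma}

\begin{proof}
We may assume that $y>0$. By Taylor's formula, $f(1+e)=-e+e^2\psi(e)$, where
\[
\psi(e)=\int_0^1(1-t)f''(1+te)\,dt
\]
is convex and decreasing on $(-1,\infty)$. The eigenvalues $e_i$ of $\delta B$ satisfy $\sum e_i=0$ and $\sum e_i^2=\delta Ky$. Lemma~\ref{lem:cubic} gives $\sum e_i^3/\sum e_i^2\le3y/2$. Jensen's inequality with weights proportional to $e_i^2$ now yields
\[
\tr f(T)\ge\delta Ky\,\psi(3y/2)=\frac{\delta Ky}{2}\int_0^{3/2}g(s)f''(1+ys)\,ds,\qquad g(s)=\frac43\Bigl(1-\frac{2s}3\Bigr).
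\]
The function $g-1_{[0,1]}$ on $[0,3/2]$ integrates to zero against every linear function. It is nonpositive on $[3/8,1]$ and nonnegative elsewhere. The convex function $f''(1+ys)$ minus its chord through $s=3/8$ and $s=1$ has the same sign pattern. Thus the last integral is at least $\int_0^1f''(1+ys)\,ds$, and the claim follows.
\end{proof}

The gain is measured by the strictly increasing function
\[
\Gamma(z)=\int_0^z\bigl\{(1-\kappa+s)^{-p-1}-(1+s)^{-p-1}\bigr\}\,ds,\qquad z>\kappa-1.
\]
We allow arbitrary real sequences in the next lemma, as these are needed in Section 3.

\begin{lemma}\label{lem:gain}
Let $x\in\mathbb R^N$ and $\rho\ge1$. For $1\le m<N$, define
\[
C_m=\frac{M_b([x,Ux,\dots,U^{m-1}x])}{N+1},\qquad T_m=C_m+\frac\rho NJ,\qquad z_m=\frac{\jv^TT_m\jv}{m}-1.
\]
Suppose that $C_K$ is positive definite. Put $\Delta=\tr f(C_K)-f(1-\kappa)$ and $z=z_K-(\rho-1)\kappa$. Then:
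\begin{itemize}
\item[(a)] $\Delta\ge\tr f(T_K)-\Gamma(z)$.
\item[(b)] $z\le Lz_L/K$.
\item[(c)] If $p=0$, $L<K$ and $z_L>0$, then
\[
\Gamma(z)\le\log\Bigl(1+\frac{z_L}{1+Lz_L/K}\Bigr),\qquad \tr f(T_K)\ge K-\tr T_K+z_L-\log(1+z_L).
\]
\end{itemize}
\end{lemma}

\begin{proof}
(a) With $v=\jv/\sqrt K$, we have $T_K=C_K+\rho\kappa vv^T$ and $v^TC_Kv=1-\kappa+z$. For $t\ge0$, Jensen's inequality gives
\[
-\frac{d}{dt}\tr f(C_K+tvv^T)=v^T(C_K+tvv^T)^{-p-1}v\ge(1-\kappa+z+t)^{-p-1}.
\]
Integrating over $[0,\rho\kappa]$ and using $\rho\ge1$, we obtain
\[
\tr f(C_K)-\tr f(T_K)\ge\int_{1-\kappa+z}^{1+z}s^{-p-1}\,ds=f(1-\kappa)-\Gamma(z).
\]

(b) The $N$ centered vectors $(I-J/N)U^ix$ sum to zero. So the sum of the first $K$ of them has the same norm as the sum of the other $L$. Since $U$ is orthogonal, this gives $\jv^TC_K\jv=\jv^TC_L\jv$. The left side is $KL/N+Kz$. The right side is $L+Lz_L-\rho L^2/N\le KL/N+Lz_L$.

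(c) For $p=0$ we have $\Gamma(z)=\log\{(1-\kappa+z)/[(1-\kappa)(1+z)]\}$, so the first inequality follows from (b). As $T_L$ is a principal submatrix of $T_K$, some eigenvalue of $T_K$ is at least $1+z_L$. The second inequality follows because $f(s)-(1-s)$ is nonnegative, and is increasing for $s\ge1$.
\end{proof}

\subsection{Main results}

For $0\le s<1$, let
\[
\varphi_p(s)=\int_0^1(1-st)^{-p-2}\,dt=\frac{(1-s)^{-p-1}-1}{(p+1)s}.
\]
This function is convex and strictly increasing in $s$, and it increases with $p$. Also $\varphi_p(0)=1$. Define $\kappa_p$ by $\varphi_p(\kappa_p)=2$. For example,
\[
\kappa_0=\tfrac12,\qquad \kappa_1=\tfrac18(7-\sqrt{17})\approx0.360,\qquad \kappa_2\approx0.280.
\]
Since $(1-s/n)^{-n}$ decreases to $e^s$ as $n$ increases, the product $(p+2)\kappa_p$ increases from $1$ to $s^*=1.2564\ldots$, the positive root of $e^s=1+2s$.

\begin{theorem}\label{thm:p}
Let $0\le p<\infty$, and suppose that
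\begin{equation}\label{eq:cond}
\varphi_p(K/N)\le\frac{2N}{N+1}.
\end{equation}
Then $\Phi_p\{M_b(X_x)\}\ge\Phi_p(M^*)$ for all $x\in\{-1,1\}^N$, with equality only for designs of Hadamard type. Condition \eqref{eq:cond} holds if $K\le\kappa_p(N-2)$, and in particular if $N\ge(p+2)K+2$.
\end{theorem}

\begin{proof}
We may assume that $M_b(X_x)$ is nonsingular. Apply Lemma~\ref{lem:gain} with the $\rho$ in \eqref{eq:C}, so that $T_m=I+\delta B_m$. We must show that $\Delta>0$ unless the design is of Hadamard type.

If $B_K=0$ and $a^2>1$, then $z<0$ and $\Delta\ge-\Gamma(z)>0$. Now let $B_K\ne0$, so that $y=\delta\tr B_K^2/K>0$. Every integer satisfies $b\le b^2$, so $z\le z_K\le y$. For $s>0$,
\[
\Gamma'(s)=\kappa\,\varphi_p\Bigl(\frac{\kappa}{1+s}\Bigr)f''(1+s)<\kappa\,\varphi_p(\kappa)f''(1+s)\le\frac{2K}{N+1}f''(1+s).
\]
Lemma~\ref{lem:loss} therefore gives $\Gamma(z)\le\Gamma(y)<\tr f(T_K)$, and $\Delta>0$.

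Finally, if $K\le\kappa_p(N-2)$, convexity gives $\varphi_p(\kappa)\le1+\kappa/\kappa_p\le2-2/N\le2N/(N+1)$. The last assertion follows from $\kappa_p\ge1/(p+2)$.
\end{proof}

For $p>1$, Theorem~\ref{thm:p} replaces the unspecified $N_0(K,p)$ of Cheng and Kao (2015) by an explicit bound. For $p<1$, it lowers their constant $2.78\ldots=1/\kappa_1$ to $1/\kappa_p$. At $p=1$ the leading terms agree and their lower-order term is better, so we claim no improvement there. For $p=0$, the complementary window removes the condition altogether.

\begin{theorem}\label{thm:D}
For every $N\equiv3\pmod4$, every $K\le N-1$ and every $x\in\{-1,1\}^N$,
\[
\det M_b(X_x)\le(N+1)^K\Bigl(1-\frac KN\Bigr).
\]
Equality holds if and only if the design is of Hadamard type.
\end{theorem}

\begin{proof}
Take $p=0$. Condition \eqref{eq:cond} then reads $K\le(N-1)/2$. So we may assume that $K\ge(N+1)/2$, which means that $L<K$ and $c:=2K/(N+1)\ge1$. Keep the notation of the previous proof. The case $B_K=0$ was settled there without using \eqref{eq:cond}, so let $B_K\ne0$. By Lemma~\ref{lem:loss},
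\begin{equation}\label{eq:lossD}
\tr f(T_K)\ge\frac{cy}{1+y}>0.
\end{equation}
Write $w=z_L$. Then
\begin{equation}\label{eq:wy}
w=2\delta\sum_{k=1}^{L-1}\Bigl(1-\frac kL\Bigr)b_k\le2\delta\sum_{k=1}^{K-1}\Bigl(1-\frac kK\Bigr)b_k^2=y.
\end{equation}
We show that $\Delta>0$ in each of three cases.

If $w\le0$, then $\Gamma(z)\le0$ by Lemma~\ref{lem:gain}(b), and \eqref{eq:lossD} gives $\Delta>0$.

If $w\ge3$, then Lemma~\ref{lem:gain}(c) and $\tr T_K=K$ give $\Delta\ge w-2\log(1+w)>0$.

Let $0<w<3$. Then $L\ge2$, since $z_1=0$. For $0<r<3$ we have $\log(1+r)<3r/(3+r)$, because the derivative of the right side minus that of the left side is $r(3-r)/\{(1+r)(3+r)^2\}$. Applying this with $r=w/(1+Lw/K)$, we get
\[
\Gamma(z)<\Bigl(\frac1w+\frac LK+\frac13\Bigr)^{-1}.
\]
By \eqref{eq:lossD} and \eqref{eq:wy}, $\tr f(T_K)\ge c/(1+1/w)$. It remains to observe that, as $c\ge1$ and $w<3$,
\[
c\Bigl(\frac1w+\frac LK+\frac13\Bigr)-\Bigl(1+\frac1w\Bigr)\ge\frac{c-1}{3}+\frac{2L}{N+1}+\frac c3-1=\frac{2L-4}{3(N+1)}\ge0.\qedhere
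\]
\end{proof}

\begin{corollary}
A Hadamard sequence of length $N$ is $D$-optimal for estimating the HRF for every $K\le N-1$. If $K\le\kappa_{p_0}(N-2)$, it is $\Phi_p$-optimal for all $p\in[0,p_0]$.
\end{corollary}

We next examine how far Theorem~\ref{thm:p} can be improved. Let $M^{(1)}$ be obtained by adding $4$ to the $(1,K)$ and $(K,1)$ entries of $M^*$. It has the form \eqref{eq:C}, and it corresponds to the simplest nontrivial block matrix of Ehlich (1964).

\begin{theorem}\label{thm:sharp}
Let $0\le p<\infty$ and $\kappa_pN+4\le K\le N-1$. Then $\Phi_p(M^{(1)})<\Phi_p(M^*)$. If moreover $N=2^r-1$ with $r\ge2K-1$, then $M^{(1)}=M_b(X_x)$ for some $x\in\{-1,1\}^N$, and so no Hadamard sequence of length $N$ is $\Phi_p$-optimal.
\end{theorem}

\begin{proof}
The matrix $M^{(1)}/(N+1)$ has the eigenvalue $1-\delta$, and the eigenvalue $1$ with multiplicity $K-3$. Restricting it to the span of $\jv$ and $(1,0,\dots,0,1)^T$ shows that the other two eigenvalues are $1-\kappa+\eta$ and $1+\delta-\eta$, where
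\[
\eta+\eta'=\kappa+\delta,\qquad \eta\eta'=2\delta/N,\qquad 0<\eta\le\eta'.
\]
Since $\kappa>\delta$ and $\kappa\delta>2\delta/N$, we have $\eta<\delta$ and $\eta'>\kappa$.

Let $V_1,V_2,V_3$ be independent and uniform on $[-1/2,1/2]$. Put $\kappa'=\kappa-\delta$ and $S=1+\delta V_1+\delta V_2$, and note that $\kappa'>\kappa_p$. Writing second differences as integrals of $f''$, we find
\begin{equation}\label{eq:R1}
\tr f\Bigl(\frac{M^{(1)}}{N+1}\Bigr)-f(1-\kappa)=\delta^2\,\E f''(S)-\eta\eta'\,\E f''\Bigl(1-\frac{\kappa'}2+\eta V_1+\eta'V_2\Bigr).
\end{equation}
The function $\E f''(1-\kappa'/2+\sum t_iV_i)$ is symmetric and convex on the simplex $t_i\ge0$, $\sum t_i=\kappa+\delta$. Also $(\eta,\eta',0)$ majorizes $(\delta,\delta,\kappa')$. By Schur convexity [Marshall and Olkin (1979)], the last expectation in \eqref{eq:R1} is at least
\[
\E f''\bigl(S-\kappa'(\tfrac12-V_3)\bigr)=\E\bigl[f''(S)\varphi_p(\kappa'/S)\bigr].
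\]
Both factors on the right decrease in $S$, and the second is convex in $S$. By the inequalities of Chebyshev and Jensen, this expectation is at least $\varphi_p(\kappa')\,\E f''(S)>2\,\E f''(S)$. As $2\eta\eta'=4\delta/N>\delta^2$, the quantity \eqref{eq:R1} is negative.

For the second claim, take an $m$-sequence of degree $r$. In sign form it has $a=-1$, and it contains every window of length $r$ other than the all-plus window. After a shift, we may thus assume that
\[
x_0=-1,\qquad x_{K-1}=x_{1-K}=1,\qquad x_k=-x_{-k}\quad(1\le k\le K-2).
\]
Changing $x_0$ to $1$ makes $a=1$ and adds $2(x_k+x_{-k})$ to $c_k$. The new information matrix is $M^{(1)}$.
\end{proof}

Thus, among all matrices of the form \eqref{eq:C}, at most five values of $K$ lie between the ranges of Theorems~\ref{thm:p} and~\ref{thm:sharp}, whatever $N$ and $p$ may be. For actual designs, fix a large $K$, let $N=2^r-1$ with $r\to\infty$, and choose $p$ so that $\kappa_p=(K-4)/N$. Optimality then fails although $N\sim(1-4/K)pK/s^*$. So the constant $1/s^*=0.7959\ldots$ in our sufficient bound $K/\kappa_p+2\sim pK/s^*$ is best possible as $p\to\infty$.

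Theorem~\ref{thm:D} suggests that Hadamard sequences might also be $A$-optimal for all $K$. They are not.

\begin{example}\label{ex}
Let $N=19$ and $K=9$, and take
\[
d=(1,1,0,0,0,1,0,1,1,1,0,1,1,0,1,0,0,0,0)^T.
\]
Then $a=1$ and $(c_1,\dots,c_9)=(-1,-1,-1,-1,-1,-1,3,-1,-5)$. Only the lags up to $8$ enter the information matrix. The matrix $C=M_b(X_x)/20$ has the eigenvalues $4/5,4/5,6/5,1,1,1,1$, and two more with sum $164/95$ and product $64/95$. Hence
\[
\tr C^{-1}=\frac{475}{48}<\frac{99}{10}=\tr(M^*/20)^{-1}.
\]
So the Hadamard sequences of length $19$ are not $A$-optimal for $K=9$, although they are $D$-optimal. Theorem 2.2 of Cheng and Kao (2015) shows that they are $A$-optimal for $K=8$.
\end{example}

The failure is not confined to short designs.

\begin{theorem}\label{thm:A}
For each $p\in[1,\infty]$ there is a $c>0$ such that, for all sufficiently large $N$ and $K=N-2$, some $x\in\{-1,1\}^N$ satisfies $\Phi_p\{M_b(X_x)\}\le(1-c)\Phi_p(M^*)$.
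\end{theorem}

\section{Designs for contrasts between HRFs}

With two stimulus types, a design is a vector $u\in\{0,1,2\}^N$. The model is $Y=\gamma\jv+X_{u,1}h_1+X_{u,2}h_2+\varepsilon$, where $X_{u,i}$ is formed as in Section 2 from the indicator of $u_n=i$. Let $M_u$ be the information matrix for $h_1-h_2$. Set $x_n=0,1,-1$ according as $u_n=0,1,2$. Lemma 3.1 of Cheng and Kao (2015) states that $M_u\preceq M_b(X_x)/4$ in the L\"owner order, with equality if $u$ has no zero.

\begin{theorem}
Let $d^*$ be of Hadamard type, and put $u^*=\jv+d^*$. Then $u^*$ is $D$-optimal for $h_1-h_2$ over $\{0,1,2\}^N$, with no restriction on $K\le N-1$. It is $\Phi_p$-optimal whenever \eqref{eq:cond} holds.
\end{theorem}

\begin{proof}
We have $M_{u^*}=M^*/4$. By the quoted lemma and Theorems~\ref{thm:p} and~\ref{thm:D}, it suffices to show that $\Delta\ge0$ when $x\in\{-1,0,1\}^N$ has a zero and $C_K$ is nonsingular. We use Lemma~\ref{lem:gain} with $\rho=1$. Because of the zero, $K-\tr C_K\ge2K/(N+1)$.

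If \eqref{eq:cond} holds, then
\[
\tr f(C_K)\ge K-\tr C_K\ge\frac{2K}{N+1}\ge\kappa\varphi_p(\kappa)=\int_{1-\kappa}^1s^{-p-2}\,ds\ge f(1-\kappa).
\]
There remains the case $p=0$ and $K\ge(N+1)/2$. Here
\[
K-\tr T_K\ge\frac{2K}{N+1}-\frac KN\ge\frac{N-1}{2N}.
\]
If $z_L\le0$, parts (a) and (b) of Lemma~\ref{lem:gain} give $\Delta\ge K-\tr T_K>0$. If $z_L>0$, then $L\ge2$ because $z_1<0$, and so $N\ge7$. Part (c) now gives
\[
\Delta\ge\tfrac37+z_L-2\log(1+z_L)\ge\tfrac37+1-2\log2>0.\qedhere
\]
\end{proof}

\section{Conclusion}

The statement that Hadamard sequences are $\Phi_p$-optimal for every $K<N$ is true for $p=0$ and false for every $p\ge1$. For $0<p<1$ we have not decided it. For fixed $p>0$ we have also not found the exact set of pairs $(N,K)$ for which optimality holds. Theorem~\ref{thm:sharp} shows that the congruence and Toeplitz conditions alone cannot take us beyond $K=\kappa_pN+4$. Further progress needs more information on which autocorrelation patterns binary sequences can have.

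\appendix
\section{Appendix: A proof of Theorem~\ref{thm:A}}

We construct a sequence whose spectrum is slightly tilted toward low frequencies. The tilt gains to first order and loses only to second order. The underlying construction, which samples a torus polynomial along quadratic phases and then rounds to signs, is due to OpenAI (2026a, 2026b), where it produces flat spectra. Our addition is to refine the packing used there and to give the blocks unequal lengths.

Write $e(t)=\exp(2\pi it)$, $\mathbb T=\mathbb R/\mathbb Z$ and $\hat x(t)=\sum_{n=0}^{N-1}x_ne(-nt)$. We quote the following from Sections 3--5 of the preprint OpenAI (2026b). Part (c) is a form of the theorem of Spencer (1985).

\begin{lemma}\label{lem:quoted}
There is an absolute constant $C_0$ for which the following hold.
\begin{itemize}
\item[(a)] Let $0<\epsilon<1/100$. There are a real trigonometric polynomial $F(\theta)=\sum_{\alpha\in\mathcal A}F_\alpha e(\alpha\cdot\theta)$ on some $\mathbb T^m$ and a vector $v\in\mathbb R^m$ such that $w_\alpha=|\alpha\cdot v|>0$ and
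\[
\|F\|_\infty\le1+\epsilon,\qquad 1-C_0\epsilon\le\sum_\alpha w_\alpha<1,\qquad 1\le|F_\alpha|/\sqrt{w_\alpha}\le1+C_0\epsilon.
\]
The set $\mathcal A$ consists of at least two pairs $\pm\alpha$, and distinct pairs are nonparallel.
\item[(b)] For such data there are $\theta_1,\dots,\theta_H\in\mathbb R^m$ such that the closed arcs in $\mathbb T$ with centers $\alpha\cdot\theta_i$ and lengths $w_\alpha/H$ are pairwise disjoint.
\item[(c)] If $1\le k\le N$ and $A\in[-1,1]^{N\times k}$, then some $\xi\in\{-1,1\}^k$ has $\|A\xi\|_\infty\le C_0\sqrt{k\log(2N/k)}$.
\item[(d)] If $X\in[-1,1]^N$ and $\mu=\frac12\sum_n(1-|X_n|)$, then some $x\in\{-1,1\}^N$ has
$\|\hat x-\hat X\|_\infty\le C_0\bigl(1+\sqrt{\mu\log(80N/\mu)}\bigr)$.
\end{itemize}
\end{lemma}

We need one more fact, which is displayed in the proof of (a) in Section 4 of that paper. Every $\alpha$ has the form $(s,s')$, where $s\in\mathbb Z^{m'}\setminus\{0\}$ is a frequency of a base polynomial with coefficients $\beta_s$. The weights $w_\alpha$ lying over $s$ sum to at least $(1-\epsilon)^2(1+\epsilon)^{-3}|\beta_s|^2$. The base polynomial starts from $\frac12\cos2\pi\theta^{(1)}$, where $\theta^{(1)}$ is the first coordinate, and has $\beta_s=1/4$ at $s=\pm(1,0,\dots,0)$. Taking $\nu=(1,R,\dots,R^{m'-1},0,\dots,0)$ with a large integer $R$, we therefore have
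\begin{equation}\label{eq:carrier}
\alpha\cdot\nu\ne0\quad(\alpha\in\mathcal A),\qquad \sum_{|\alpha\cdot\nu|=1}w_\alpha>\frac19.
\end{equation}

\begin{lemma}\label{lem:tilt}
Let $\tau=1/160$ and $\epsilon'>0$. There is an even step function $\sigma$ on $\mathbb T$ with
\begin{equation}\label{eq:sigma}
|\sigma-1|\le\tau,\qquad \int\sigma=1,\qquad \int\sigma(t)\cos2\pi t\,dt\ge\frac{\tau}{20},
\end{equation}
such that, for every sufficiently large odd $N$, some $x\in\{-1,1\}^N$ satisfies
\[
\bigl|\,|\hat x(k/N)|^2/N-\sigma(k/N)\bigr|\le\epsilon',\qquad 1\le k\le N-1.
\]
\end{lemma}

\begin{proof}
Take the data of Lemma~\ref{lem:quoted}(a) and (b) for a small $\epsilon$. Constants in $O(\epsilon)$ and $O(\sqrt\epsilon)$ are absolute. Other implied constants may depend on these data.

\emph{The target spectrum.} Let $q>1+\max|\alpha\cdot\nu|$ be a prime, and put $G=Hq$. For $g=(i,l)$ with $1\le i\le H$ and $0\le l<q$, define
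\[
\phi_g=(\theta_i+l\nu)/q,\qquad \ell_g=1+\tau\cos(2\pi l/q).
\]
Let $I_{\alpha,g}$ be the arc with center $\alpha\cdot\phi_g$ and length $w_\alpha/G$. As $\alpha\cdot\nu$ is a unit modulo $q$, the arcs with given $\alpha$ and $i$ are the $q$ components of the preimage, under $t\mapsto qt$, of the corresponding arc in (b). So all the $I_{\alpha,g}$ are disjoint. Set $\sigma=\ell_g$ on $I_{\alpha,g}$ and $\sigma=1$ elsewhere. This function is even and has the first two properties in \eqref{eq:sigma}. Moreover,
\begin{align*}
\int\sigma(t)\cos2\pi t\,dt&=\tau\sum_\alpha\frac{w_\alpha}{q}\sum_{l=0}^{q-1}\cos\frac{2\pi l}{q}\cos\frac{2\pi l\,\alpha\cdot\nu}{q}+O(1/q)\\
&=\frac\tau2\sum_{|\alpha\cdot\nu|=1}w_\alpha+O(1/q).
\end{align*}
By \eqref{eq:carrier}, we can fix $q$ so large that the third property holds.

\emph{A real sequence.} Divide $[0,1]$ into consecutive intervals of lengths $\ell_g/G$, with midpoints $s_g$. Choose smooth functions $0\le\chi_g\le1$, supported in the interiors of these intervals, with $\sum_g\int\chi_g^2\ge1-\epsilon$. Define $X\in[-1,1]^N$ by
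\[
X_n=\frac1{1+\epsilon}\sum_g\chi_g(n/N)\,F\Bigl(n\phi_g+\frac{N(n/N-s_g)^2}{2\ell_g}\,v\Bigr).
\]
Then $(1+\epsilon)\hat X=\sum_{\alpha,g}F_\alpha S_{\alpha,g}$, where Poisson summation gives
\[
S_{\alpha,g}(t)=N\sum_{k\in\mathbb Z}\int\chi_g(s)\,e\Bigl(N(\alpha\cdot\phi_g-t-k)s+\frac{N(\alpha\cdot v)(s-s_g)^2}{2\ell_g}\Bigr)ds.
\]
A stationary point in the support of $\chi_g$ can occur only if $t\in I_{\alpha,g}$, and then for only one $k$. For the two values of $k$ nearest to $\alpha\cdot\phi_g-t$, use the stationary phase formula
\[
\Bigl|\int\chi(s)e(N\beta s^2/2-\xi s)\,ds\Bigr|=(N|\beta|)^{-1/2}\bigl\{\chi(\xi/(N\beta))+O(1/N)\bigr\},
\]
which is uniform in $\xi$ for fixed $\beta\ne0$ and smooth compactly supported $\chi\ge0$ [OpenAI (2026b), Section 2]. For the other $k$, integrate by parts twice. Uniformly in $t$, this gives
\[
|S_{\alpha,g}(t)|\le\sqrt{N\ell_g/w_\alpha}\;1_{I_{\alpha,g}}(t)+O(1).
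\]
Since the arcs are disjoint, distinct $S_{\alpha,g}$ have inner products $O(\sqrt N)$. Also $\int|S_{\alpha,g}|^2=\sum_n\chi_g(n/N)^2$. For large $N$ we conclude that
\begin{equation}\label{eq:X}
|\hat X(t)|^2/N\le\sigma(t)+O(\epsilon)\quad(t\in\mathbb T),\qquad \frac1N\sum_nX_n^2\ge1-O(\epsilon).
\end{equation}

\emph{Correction and rounding.} Let $\mathcal B$ be the set of $k\in[1,(N-1)/2]$ with $|\hat X(k/N)|^2/N<\sigma(k/N)-\sqrt\epsilon$. The average of $\sigma(k/N)$ over all $k$ tends to $1$. Hence \eqref{eq:X}, Parseval's identity and Markov's inequality give $|\mathcal B|=O(\sqrt\epsilon)N$. For $k\in\mathcal B$, choose $Z_k\in\mathbb C$ at right angles to $\hat X(k/N)$ with
\[
|\hat X(k/N)\pm Z_k|^2=N\sigma(k/N).
\]
Then $|Z_k|\le\sqrt{2N}$. By Lemma~\ref{lem:quoted}(c), there are signs $\xi_k$ for which
\[
W_n=\frac2N\sum_{k\in\mathcal B}\xi_k\operatorname{Re}\{Z_ke(kn/N)\}
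\]
satisfies $\|W\|_\infty\le\epsilon_1$. Here $\epsilon_1$ depends only on $\epsilon$ and tends to zero with it. The vector $X'=(X+W)/(1+\epsilon_1)$ lies in $[-1,1]^N$, and
\[
\frac{|\hat X'(k/N)|^2}N=\sigma(k/N)+O(\sqrt\epsilon+\epsilon_1)\quad(k\ne0),\qquad \frac1N\sum_n(1-|X'_n|)=O(\epsilon+\epsilon_1),
\]
with absolute constants. If $\epsilon$ is small enough, Lemma~\ref{lem:quoted}(d) applied to $X'$ gives the required $x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Take $x$ from Lemma~\ref{lem:tilt}. Let $P$ be the Gram matrix of all $N$ centered shifts of $x$. It is circulant, with kernel spanned by $\jv$ and other eigenvalues $\Lambda_k=|\hat x(k/N)|^2$, $1\le k\le N-1$. The matrix $M=M_b(X_x)$ is its leading principal submatrix of order $K=N-2$.

Let $r_i\in\mathbb R^N$ be the $i$th coordinate vector minus the average of the last two coordinate vectors. Then $r_i\perp\jv$. For $i\le K$, maximizing over vectors $\xi$ whose last two entries vanish gives
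\[
(M^{-1})_{ii}=\max_\xi\,(2r_i^T\xi-\xi^TP\xi)\le r_i^TP^+r_i,
\]
where $P^+$ is the Moore--Penrose inverse. Summing the right side over all $i\le N$, we obtain
\[
\tr M^{-1}\le\sum_{k=1}^{N-1}\frac{3+\cos(2\pi k/N)}{2\Lambda_k}=\int\frac{3+\cos2\pi t}{2\sigma(t)}\,dt+O(\epsilon')+o(1),
\]
with an absolute constant in $O(\epsilon')$. Since $1/\sigma=2-\sigma+(\sigma-1)^2/\sigma$, it follows from \eqref{eq:sigma} that the integral is at most
\[
\frac32-\frac\tau{40}+2\tau^2=\frac32-\frac1{12800}.
\]
Fix $\epsilon'$ small. Then $\tr M^{-1}\le\frac32-c_0$ for all large $N$, where $c_0=1/20000$. On the other hand, $\tr(M^*)^{-1}=(N-3+N/2)/(N+1)\to\frac32$. This proves the case $p=1$.

Let $\mu_1\ge\dots\ge\mu_K$ be the eigenvalues of $M^{-1}$. Interlacing gives $\mu_2\le1/\min_k\Lambda_k\le2/N$. The Cauchy--Schwarz inequality gives $\sum_{i\ge2}\mu_i\ge(K-1)^2/\tr M\ge1-o(1)$. Hence $\mu_1\le\frac12-c_0+o(1)$, whereas the largest eigenvalue of $(M^*)^{-1}$ tends to $\frac12$. For fixed $p>1$, the remaining eigenvalues contribute $o(1)$ to both $\tr M^{-p}$ and $\tr(M^*)^{-p}$. The cases $1<p\le\infty$ follow.
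\end{proof}

\section*{References}
\begingroup
\small
\setlength{\parindent}{0pt}
\setlength{\parskip}{3pt}

Bura\v{c}as, G. T. and Boynton, G. M. (2002). Efficient design of event-related fMRI experiments using m-sequences. \emph{NeuroImage} \textbf{16} 801--813.

Cheng, C.-S. (1992). On the optimality of (M.S)-optimal designs in large systems. \emph{Sankhy\=a Ser. A} \textbf{54} 117--125.

Cheng, C.-S. and Kao, M.-H. (2015). Optimal experimental designs for fMRI via circulant biased weighing designs. \emph{Ann. Statist.} \textbf{43} 2565--2587.

Cheng, C.-S., Kao, M.-H. and Phoa, F. K. H. (2017). Optimal and efficient designs for functional brain imaging experiments. \emph{J. Statist. Plann. Inference} \textbf{181} 71--80.

Ehlich, H. (1964). Determinantenabsch\"atzung f\"ur bin\"are Matrizen mit $n\equiv3$ mod 4. \emph{Math. Z.} \textbf{84} 438--447.

Galil, Z. and Kiefer, J. (1980). $D$-optimum weighing designs. \emph{Ann. Statist.} \textbf{8} 1293--1306.

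Golomb, S. W. and Gong, G. (2005). \emph{Signal Design for Good Correlation}. Cambridge Univ. Press, Cambridge.

Kao, M.-H. (2014). A new type of experimental designs for event-related fMRI via Hadamard matrices. \emph{Statist. Probab. Lett.} \textbf{84} 108--112.

Lin, Y.-L., Phoa, F. K. H. and Kao, M.-H. (2017). Optimal design of fMRI experiments using circulant (almost-)orthogonal arrays. \emph{Ann. Statist.} \textbf{45} 2483--2510.

Marshall, A. W. and Olkin, I. (1979). \emph{Inequalities: Theory of Majorization and Its Applications}. Academic Press, New York.

OpenAI (2026a). Asymptotically minimal maxima of real Littlewood polynomials. Preprint, September 23, github.com/openai/math.

OpenAI (2026b). Ultraflat real Littlewood polynomials. Preprint, October 5, github.com/openai/math.

Sathe, Y. S. and Shenoy, R. G. (1989). $A$-optimal weighing designs when $N\equiv3$ (mod 4). \emph{Ann. Statist.} \textbf{17} 1906--1915.

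Spencer, J. (1985). Six standard deviations suffice. \emph{Trans. Amer. Math. Soc.} \textbf{289} 679--706.

\endgroup
\end{document}
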